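# Unpolarized prethermal discrete time crystal in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unpolarized prethermal discrete time crystal (UPDTC) shows an alternating signal in the autocorrelation of an order parameter whose mean vanishes. The evidence for it has been numerical, for up to 21 spins, and its fate in the thermodynamic limit has been open. Here we prove that the signal persists for a time exponential in the drive frequency, uniformly in the system size and in the presence of pulse errors. The proof covers the entire paramagnetic phase of the nearest-neighbor chain. At strong field it covers every dimension $d$ and every power-law interaction with exponent $\alpha>d$, including $\alpha<2d$, where no state-independent polynomial light cone exists. The initial state is a weakly dressed version of the one proposed originally. The dressing cannot be omitted in general: in a solvable case, the undressed state loses the signal in a time polynomial in the frequency.

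## I. Introduction

A rapidly driven spin system heats exponentially slowly [1,2], and until it heats it can host a discrete time crystal (DTC) [3]. In the standard mechanism, the prethermal Hamiltonian breaks an Ising symmetry and each pulse reverses the order parameter. Long-range interactions allow this in one dimension [4], as seen with trapped ions [5].

Yokota and Ikeda [6] found a DTC-like signal that needs no symmetry breaking. They started from the paramagnetic ground state of the leading-order effective Hamiltonian. The autocorrelation of the staggered magnetization then behaved as $(-1)^ne^{-in\Omega T}$ times a slowly decaying envelope, where $T$ is the drive period. Their simulations indicate a lifetime exponential in $1/T$, and they leave the thermodynamic limit as an open problem. Numerical evidence for robust effective or Floquet ground states is also given in Refs. [7,8].

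Two difficulties arise in that limit. First, the drive gives this state a nonzero density of excitations, which can destroy the coherence of the signal without any heating. Second, prethermalization theorems control local dynamics for exponentially long times when $\alpha>2d$ [4], using a polynomial light cone. For $d<\alpha<2d$, the regime most relevant to ions, signals can cross a distance $r$ in a time polylogarithmic in $r$ [9].

In this paper we resolve both difficulties. We construct a dressed state whose signal has an exponential lifetime at every system size, and we show that the undressed state can fail. The main step for long-range interactions is to prove that large boxes rarely hold many excitations, so that the long-range couplings between boxes are effectively weak.

Several tools are borrowed. The high-frequency iteration is that of Refs. [1,3], and the ground-state iteration follows De Roeck and Schütz [10]. Isolated quasiparticle bands of weakly coupled spins [11] and stable gaps of weakly interacting fermions [12] are known for static systems. Weighted particle numbers and occupation cutoffs come from work on bosons [13–15], of which Ref. [15] treats $\alpha>2d$. The interaction picture for short-range terms comes from Ref. [16].

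Section II defines the model and Sec. III states the results. Section IV derives the signal from two propositions, which are proved in the appendices. Section V discusses experiments and Sec. VI concludes.

## II. Problem setting

We place spins 1/2 on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L$ even and with the maximum distance $|i-j|$. Let $M_\mu=\sum_i\sigma_i^\mu$. One period of the drive is $U=U_2U_1$, where

$$
U_1=e^{-iT\left(\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x+B_yM_y+B_zM_z\right)},\qquad
U_2=P\,e^{-iT\,\mathbf b\cdot\mathbf M},\qquad P=e^{-i\frac\pi2M_y}. \tag{1}
$$

The vector $\mathbf b$ is a pulse error, which is zero in Ref. [6]. The leading-order effective Hamiltonian is

$$
H^{(0)}=\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x+BM_y,\qquad B=B_y+b_y. \tag{2}
$$

Its ground state $|E_0\rangle$ is the unpolarized ground state (UGS). We treat two cases.

* **(NN)** $d=1$, $J_{ij}=J_0\delta_{|i-j|,1}$, and $B>J_0>0$. This is the whole paramagnetic phase.
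* **(LR)** $d\ge1$, the couplings are translation invariant, $|J_{ij}|\le J_0|i-j|^{-\alpha}$ with $\alpha>d$, and $B\ge B_*J_0$. The threshold $B_*$ depends only on $d$ and $\alpha$.

In both cases $B_z$ and $\mathbf b$ are otherwise arbitrary. We use units in which $B=1$. The letters $c$ and $K$ denote positive constants that may change from line to line and may depend on the model parameters, but **never on $L$, $T$ or $n$**. Constants $K_*$ depend only on $d$ and $\alpha$. Throughout, $L\ge K$ and $T\le c$.

The observable is

$$
C(nT)=\frac{\langle M(nT)M\rangle}{\langle M^2\rangle},\qquad
M=\sum_i(-1)^{i_1+\dots+i_d}\sigma_i^x, \tag{3}
$$

with $M(nT)=U^{-n}MU^n$. Let $\Omega_0$ be the lowest excitation energy of $H^{(0)}$ at wave vector $\boldsymbol\pi=(\pi,\dots,\pi)$. In case (NN), $\Omega_0\to2(B-J_0)$ as $L\to\infty$.

## III. UPDTC in autocorrelation

**Theorem 1.** *Assume (NN) or (LR). There are a translation-invariant state $|\psi_T\rangle$, the dressed UGS, and numbers $\Omega$ and $Z$ such that the following hold in this state for $0\le n\le e^{c/T}$.*

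*(i) No polarization oscillates. We have $\langle M(nT)\rangle=0$, and every Pauli matrix $\sigma$ satisfies*

$$
|\langle\sigma(nT)\rangle-\langle\sigma\rangle|\le Ke^{-c/T},\qquad
|\langle\sigma\rangle-\langle E_0|\sigma|E_0\rangle|\le KT .
$$

*(ii) The autocorrelation is*

$$
C(nT)=(-1)^ne^{-in\Omega T}(Z+r_n),\qquad |r_n|\le1-Z+Ke^{-c/T}. \tag{4}
$$

*Over any $m$ consecutive steps in this time range,*

$$
\Big|\frac1m\sum_nr_n\Big|\le\frac K{mT}+Ke^{-c/T}. \tag{5}
$$

*(iii) We have $|\Omega-\Omega_0|\le KT$ and $Z\ge c$. In case (LR), $1-Z\le K_*(J_0/B)^2+KT^2$.*

Thus the signal contains a single undamped line of weight $Z$. At strong field, $|C(nT)|$ stays close to one at every step. As in Ref. [6], the line is displaced from half the drive frequency by $\Omega$.

### A. Early-time dynamics

For a while the dressing makes no difference.

**Theorem 2.** *Assume (NN) or (LR). There is a constant $\nu>0$ such that the autocorrelations of $|E_0\rangle$ and $|\psi_T\rangle$ differ by at most $KT^\nu$ for $nT\le T^{-\nu}$.*

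### B. Late-time dynamics

Later it can be decisive, as we prove in Appendix E.

**Theorem 3.** *Assume (NN) with $B_z=b_x=b_z=0$ and $b_y\ne0$. For the initial state $|E_0\rangle$ and every $t=nT\ge0$,*

$$
\limsup_{L\to\infty}|C(t)|\le K(1+t)\,e^{-cT^2t}. \tag{6}
$$

Under this drive the undressed signal is gone after a time $KT^{-2}\ln(1/T)$, while the dressed signal lasts for a time $e^{c/T}$. The mechanism is the dephasing known from quenches of the Ising chain [17].

### C. Nonsummable interactions

**Corollary.** *Let the couplings be translation invariant but otherwise arbitrary, and put $\mathcal J=\sum_j|J_{0j}|$. If $B/\mathcal J$ exceeds an absolute constant, then the conclusions of Theorem 1 for (LR) hold for $|\Lambda|\le e^{c/T}$, with $\mathcal J$ in place of $J_0$. The constants depend only on $B_z/B$ and $\mathbf b/B$.*

This covers exponentially long rings with the coupling $J_0/|i-j|$ of Ref. [6], provided $B\ge KJ_0\ln L$.

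## IV. Origin and interpretation of the DTC-like signal

The signal is carried by one magnon above an almost stationary vacuum. We first introduce the notation needed to say this precisely.

Let $|0\rangle$ have all spins along $-y$. Put $q_i=(1+\sigma_i^y)/2$, $N_X=\sum_{i\in X}q_i$, $N=N_\Lambda$, and $|Y\rangle=\prod_{i\in Y}\sigma_i^x|0\rangle$. Up to a phase, $P=(-1)^N$.

An *interaction* is a sum $\Phi=\sum_X\Phi_X$ of operators supported on admissible sets $X$. Its norm is

$$
\|\Phi\|_\kappa=\max_{i,j}\frac1{F(i-j)}\sum_{X\ni i,j}e^{\kappa|X|}\|\Phi_X\|_* . \tag{7}
$$

* In case (LR), all nonempty sets are admissible and $F(r)=(1+|r|)^{-\alpha}$. The norm $\|\cdot\|_*$ is the sum of the absolute values of the coefficients of Pauli strings. It is submultiplicative and dominates the operator norm $\|\cdot\|$.
* In case (NN), $F=1$ and $\|\cdot\|_*=\|\cdot\|$. The admissible sets are the arcs of at most $L/2$ sites and the whole ring, for which we define $|X|=L/2$. Terms on longer arcs are assigned to the whole ring.

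An interaction is *invariant* if it is translation invariant term by term, and *staggered* if each unit translation reverses its sign. It is *quiet* if $\Phi_X|0\rangle=\Phi_X^\dagger|0\rangle=0$ for all $X$.

A *rotation of size $\eta$* is a product of unitaries $e^{-iA_m}$, with $A_m$ Hermitian and invariant and $\sum_m\|A_m\|_\kappa\le\eta$. We will lower $\kappa>0$ by a fixed factor a fixed number of times. The notation $\Phi=O(\eta)$ means $\|\Phi\|_\kappa\le K\eta$ at the current $\kappa$.

In case (LR) put $D_{\rm free}=2N$. In case (NN), $D_{\rm free}$ is the free-magnon Hamiltonian (B1). In both cases $D_{\rm free}$ is quiet and $D_{\rm free}\ge\gamma N$ for a constant $\gamma>0$. At wave vector $\boldsymbol\pi$ its lowest eigenvector is $|\boldsymbol\pi\rangle=|\Lambda|^{-1/2}M|0\rangle$, and all other eigenvalues there are larger by a factor of at least $3/2$.

**Proposition 1** (Appendix B). *There is a translation-invariant unitary $W_0$, commuting with $P$, such that*

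$$
W_0^\dagger H^{(0)}W_0-E_0=D_0=D_{\rm free}+Q_0,\qquad W_0|0\rangle=|E_0\rangle,
$$

*with $Q_0$ quiet. Conjugation by $W_0$ maps $M$, $M_\mu$ and the Ising term to interactions of bounded norm. In case (NN), $Q_0=0$. In case (LR), $W_0$ is a rotation, and its size and $\|Q_0\|_\kappa$ are at most $K_*J_0$.*

*There is also a rotation $\mathcal R$ of size $KT$ such that, with $\mathcal W=W_0\mathcal R$ and up to a phase,*

$$
U^n=\mathcal W\,P^n\,\mathcal U(nT)\,\mathcal W^\dagger . \tag{8}
$$

*Here $\mathcal U$ is generated by an invariant Hamiltonian $D+V(t)$. The interaction $D=D_0+O(T)$ is quiet and commutes with $P$, and $V(t)=O(e^{-c/T})$.*

**Proposition 2** (Appendix C). *There is a constant $p$ with the following property. Let $\tau\ge K$, and let $\mathcal U$ be generated by $D+V(t)$, where $V(t)$ is any Hermitian invariant interaction with $\|V(t)\|_\kappa\le\epsilon\le\tau^{-p}$. For staggered $\Phi,\Psi=O(1)$ and $0\le t\le\tau$,*

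$$
\frac1{|\Lambda|}\Big|\langle0|\mathcal U(t)^\dagger\Phi\,\mathcal U(t)\Psi|0\rangle-\langle0|\Phi e^{-iDt}\Psi|0\rangle\Big|\le\frac K\tau . \tag{9}
$$

*Proof of Theorem 1.* Set $|\psi_T\rangle=\mathcal W|0\rangle$, $\epsilon=Ke^{-c/T}$ and $\tau=\epsilon^{-1/p}$.

Translation invariance gives $\langle M(nT)\rangle=0$. In the state $\mathcal U(t)|0\rangle$, the mean of $D$ grows at a rate of at most $\|[V,D]\|\le K\epsilon|\Lambda|$. Since $D\ge cN$ by (A3), we get $\langle q_i\rangle\le K\epsilon t$. The reduced state on a set $X$ is therefore within trace distance $K(|X|\epsilon t)^{1/2}$ of the vacuum, which $P$ preserves. Summing over the terms of $\mathcal W^\dagger M_\mu\mathcal W$ gives the first inequality in (i). The second follows from (A2) applied to $\mathcal R$.

Next we locate the magnon, working in the sector of wave vector $\boldsymbol\pi$. By (A3),

$$
\pm(D_0-D_{\rm free})\le K_*J_0D_{\rm free},\qquad \pm(D-D_0)\le KTD_0 ,
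$$

where the first difference vanishes in case (NN). Inversion reverses operator inequalities, so the corresponding inverses differ in norm by at most $K_*J_0$ and $KT$. We can thus apply bounded perturbation theory to the inverses.

It follows that $D$ has a simple lowest eigenvalue $\Omega=\Omega_0+O(T)$ in this sector, separated from the others by at least $c$. Its eigenvector $|\phi\rangle$ is within $KT$ of the lowest eigenvector $|\phi_0\rangle$ of $D_0$. It has odd $N$, because it has definite parity and is close to $|\boldsymbol\pi\rangle$.

Let $\hat M=\mathcal W^\dagger M\mathcal W$ and define

$$
|\xi\rangle=|\Lambda|^{-1/2}\hat M|0\rangle,\qquad
|\xi_0\rangle=|\Lambda|^{-1/2}W_0^\dagger MW_0|0\rangle,\qquad
Z=\frac{|\langle\phi|\xi\rangle|^2}{\|\xi\|^2}.
$$

By (A2) and (A4), $\|\xi\|\le K$ and $\|\xi-\xi_0\|\le KT$. In case (LR), both $\xi_0$ and $\phi_0$ are within $K_*J_0$ of $|\boldsymbol\pi\rangle$. In case (NN), Appendix D gives $|\langle\phi_0|\xi_0\rangle|\ge1$. This proves (iii), and also $\|\xi\|\ge c$.

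Now apply (8) and (9) with $\Phi=P^{-n}\hat MP^n$ and $\Psi=\hat M$. This gives

$$
C(nT)=\frac{\langle\xi|(-1)^{nN}e^{-inTD}|\xi\rangle}{\|\xi\|^2}+O(1/\tau). \tag{10}
$$

Expand $\xi$ in joint eigenvectors of $D$ and $(-1)^N$. The vector $\phi$ gives the term $Z$ in (4). The others have total weight $1-Z$, which proves (4).

An eigenvector of energy $E$ contributes a multiple of $(\pm e^{-iT(E-\Omega)})^n$ to $r_n$. If $E\le1/T$, then $cT\le T(E-\Omega)\le1$, so every geometric sum of this sequence is at most $K/T$. For a small constant $\theta$, the bounds (A2) and (A4) applied to $e^{\theta D}\hat Me^{-\theta D}$ give $\|e^{\theta D}\xi\|\le K$. Hence energies above $1/T$ have weight at most $Ke^{-2\theta/T}$. This proves (5). ∎

*Proof of Theorem 2.* We have $|E_0\rangle=\mathcal W\mathcal R^\dagger|0\rangle$. Its correlation is therefore obtained from that of $|\psi_T\rangle$ by conjugating $\mathcal U$, $\Phi$ and $\Psi$ with $\mathcal R$. The generator becomes $\mathcal R(D+V)\mathcal R^\dagger=D+O(T)$. Proposition 2 applies with $\epsilon=KT$ and $\tau=T^{-\nu}$, where $\nu=1/(2p)$. The conjugation changes $\Phi$ and $\Psi$ by $O(T)$. By (A4), this changes the static expression (10) by at most $KT$. ∎

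*Proof of the Corollary.* Use the norm of case (LR), but with $F=1$. The estimates (A1)–(A4) and Appendix B remain valid, with $\mathcal J$ in place of $J_0$. Instead of Proposition 2, use $\|\mathcal U(t)-e^{-iDt}\|\le\epsilon t|\Lambda|$. This bounds the left side of (9) by $K\epsilon t|\Lambda|^2$, which is exponentially small in the stated range. ∎

## V. Experimental implications

The proof of Theorem 2 applies to any state $\mathcal W\mathcal R'|0\rangle$ in which $\mathcal R'$ is a rotation of small size $\eta$. A coherent preparation error of this kind leaves the signal intact for a time of at least $c\min(\eta^{-1/p},e^{c/T})$, at any system size. Theorem 3 shows that such an error can be what limits the lifetime in a large system.

By (5), the weight $Z$ can be read out by demodulating $C(nT)$ over a window. For a given accuracy, the duration of the window is independent of $L$ and $T$.

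## VI. Conclusions

We have proved that the UPDTC signal survives in the thermodynamic limit with an exponentially long lifetime. This holds throughout the paramagnetic phase of the nearest-neighbor chain, and at strong field for every summable power law. We have also shown that the exponential lifetime can fail for the undressed UGS.

Several questions remain open. We have not treated long-range couplings near the critical field, or the limit $L\to\infty$ at $\alpha\le d$. Theorem 3 does not cover $B_z\neq0$. Our constants are not optimized, and we have not given a protocol for preparing the dressed state.

## Appendix A: Locality estimates

**Commutators.** Assign $[\Phi_X,\Psi_Y]$ to $X\cup Y$. It vanishes unless $X$ and $Y$ meet. In case (LR), there are three ways to have $i,j\in X\cup Y$.

* If both sites lie in $X$, the sum over $Y$ costs $|X|\,\|\Psi\|_\kappa$.
* If both lie in $Y$, the sum over $X$ costs $|Y|\,\|\Phi\|_\kappa$.
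* Otherwise, sum over a common site $z$ and use $\sum_zF(i-z)F(z-j)\le K_*F(i-j)$.

When $F=1$ it suffices to take $i=j$, so only the first two cases occur. Reassigning long arcs to the whole ring costs a constant factor, since each contains the site $0$ or $L/2$. Using $|X|e^{-\delta|X|}\le1/\delta$, we obtain

$$
\|[\Phi,\Psi]\|_{\kappa-\delta}\le K\delta^{-1}\|\Phi\|_\kappa\|\Psi\|_\kappa . \tag{A1}
$$

Apply this $m$ times, with loss $\delta/m$ each time. The $m$th-order term of the conjugation of $\Phi$ by a rotation of size $\eta$ then has $\|\cdot\|_{\kappa-\delta}$ at most

$$
(K\eta/\delta)^m\|\Phi\|_\kappa . \tag{A2}
$$

This estimate uses only the supports and norms of the terms. It therefore also holds for generators that are neither Hermitian nor invariant.

**The vacuum.** A quiet term acts only on the subspace $N_X\ge1$, so

$$
|\langle\psi|\Phi_X|\psi\rangle|\le\|\Phi_X\|\,\langle\psi|N_X|\psi\rangle . \tag{A3}
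$$

A staggered interaction has zero mean in $|0\rangle$, and its disjoint terms are uncorrelated there. Hence

$$
\|\Phi|0\rangle\|\le K|\Lambda|^{1/2}\|\Phi\|_\kappa . \tag{A4}
$$

Nonempty intersections of admissible sets are admissible. So every nonempty $Y$ lies in a smallest admissible set, its *hull*. Let $e_Y$ be the operator $|Y\rangle\langle0|$ acting on the hull of $Y$, and put

$$
\Phi^\uparrow=\sum_{Y\ne\emptyset}\langle Y|\Phi|0\rangle\,e_Y .
$$

This interaction depends only on the vector $\Phi|0\rangle$, and $\langle0|\Phi^\uparrow=0$. For Hermitian $\Phi_X$, the operator

$$
\Phi_X-\langle0|\Phi_X|0\rangle-\Phi_X^\uparrow-(\Phi_X^\uparrow)^\dagger \tag{A5}
$$

is quiet and supported on $X$.

In case (LR), $\|e_Y\|_*=1$ and each Pauli string maps basis vectors to basis vectors up to phases. Thus $\|\Phi^\uparrow\|_\kappa\le\|\Phi\|_\kappa$. In case (NN), a set $X$ contains at most $K|X|^2$ hulls, so $\|\Phi^\uparrow\|_{\kappa-\delta}\le K\delta^{-2}\|\Phi\|_\kappa$.

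**Propagation.** We need a weighted form of the Lieb–Robinson bound [18]. Divide the system into cells, which will be sites or boxes. Let $\nabla_j(O)$ be the supremum of $\|[O,u]\|$ over unitaries $u$ on cell $j$. Let $\mathbb E_X$ denote Haar averaging over the cells in $X$. Telescoping over these cells gives

$$
\|O-\mathbb E_XO\|\le\sum_{j\in X}\nabla_j(O),\qquad
\|[O,\Phi_X]\|\le2\|\Phi_X\|\sum_{j\in X}\nabla_j(O). \tag{A6}
$$

Let $\mathcal U(t,s)$ be generated by $H(s)=\sum_XH_X(s)$, and put $O_s=\mathcal U(t,s)^\dagger O\,\mathcal U(t,s)$. The Jacobi identity gives

$$
\partial_s[O_s,u]=-i[H,[O_s,u]]+i[O_s,[H,u]].
$$

The first term preserves norms. By (A6), the second is at most $4\sum_{X\ni j}\|H_X\|\sum_{i\in X}\nabla_i(O_s)$. For any positive weights $w_j$, Grönwall's inequality then gives

$$
\sum_jw_j\nabla_j(O_s)\le e^{4\lambda|t-s|}\sum_jw_j\nabla_j(O),\qquad
\lambda=\sup_{s,i}\sum_{X\ni i}\|H_X(s)\|\sum_{j\in X}\frac{w_j}{w_i}. \tag{A7}
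$$

## Appendix B: Derivation of Eq. (8)

### 1. Free magnons in case (NN)

After a Jordan–Wigner transformation, $H^{(0)}$ is quadratic in fermions $c_j$. These are antiperiodic for even $N$ and periodic for odd $N$. A Bogoliubov rotation $W_0$ with angle $\arg(1+J_0e^{ik})$ diagonalizes both sectors [19]:

$$
W_0^\dagger H^{(0)}W_0-E_0=D_{\rm free}:=\sum_k2|1+J_0e^{ik}|\,c_k^\dagger c_k+\varepsilon_L\frac{1-(-1)^N}2 . \tag{B1}
$$

Here $\varepsilon_L$ is the difference between the zero-point energies of the two sectors.

Since $J_0<1$, the angle and the dispersion are periodic and analytic in $k$. Hence $|\varepsilon_L|\le Ke^{-cL}$. Moreover, the generator of $W_0$ and the first term in (B1) are sums of bilinears with exponentially decaying coefficients. Each bilinear is a spin string on an arc, so these are invariant interactions of bounded norm for small $\kappa$. The properties of $D_{\rm free}$ stated in Sec. IV follow from (B1).

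Apply (A7) with exponential weights to the flow that generates $W_0$, and telescope over growing arcs with (A6). This shows that $W_0$ maps finite-range interactions to interactions of bounded norm, after lowering $\kappa$.

### 2. Restoring the vacuum

**Lemma.** *Let $\kappa\le1$ in case (LR), and let $\kappa$ be a small enough constant in case (NN). There is $\zeta>0$ with the following property. Let $Q$ and $V$ be Hermitian invariant interactions whose terms commute with $P$. Suppose $Q$ is quiet and $\|Q\|_\kappa,\|V\|_\kappa\le\zeta$. Then there is a rotation $W$, commuting with $P$, such that*

$$
W^\dagger(D_{\rm free}+Q+V)W=\text{const}+D_{\rm free}+\tilde Q
$$

*with $\tilde Q$ quiet. The size of $W$ and the norm of $\tilde Q-Q$, measured at $\kappa/4$, are at most $K\|V\|_\kappa$. In case (LR) the constants depend only on $d$, $\alpha$ and $\kappa$.*

*Proof.* We first describe one step, at a parameter $\mu\le\kappa/2$. Let $\|Q\|'_\mu$ be the norm (7) with an extra factor $|X|$ in the sum, and assume that it is small. Put $G=D_{\rm free}+Q$ and $v=V^\uparrow|0\rangle$. For a vector $u\perp|0\rangle$, define

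$$
a=\sum_Y\langle Y|u\rangle e_Y,\qquad A=-i(a-a^\dagger),\qquad \Xi=V+i[A,G].
$$

Then $\Xi^\uparrow|0\rangle=v-Gu$. We will choose $u$ so that

$$
\|a\|_{\mu-\delta}\le K\delta^{-4}\|V\|_\mu,\qquad
\|\Xi^\uparrow\|_\mu\le K\|Q\|'_\mu\|V\|_\mu . \tag{B2}
$$

*Case (LR).* Take $u=(2N)^{-1}v$. The first bound is immediate, and $v-Gu=-Qu$. The vector $Q_X|Y\rangle$ vanishes unless $X$ meets $Y$. It is a combination of vectors $|Y'\rangle$ with $Y'\subset X\cup Y$, whose coefficients have absolute sum at most $\|Q_X\|_*$.

Now repeat the three-case count that gave (A1). The factor $|Y|$ is cancelled by $N^{-1}$, and the factor $|X|$ is included in $\|Q\|'_\mu$. This gives the second bound with no loss in $\mu$.

*Case (NN).* Take $u=G^{-1}v$, so that $\Xi^\uparrow=0$. We bound $u_X=G^{-1}V_X^\uparrow|0\rangle$ by the Combes–Thomas method [20]. Define

$$
\mathcal L|Y\rangle=|{\rm hull}(X\cup Y)|\;|Y\rangle .
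$$

A quiet term $G_S$ connects only configurations that both meet $S$ and agree outside $S$. Their values of $\mathcal L$ differ by at most $|S|$. Hence $e^{\mu\mathcal L}G_Se^{-\mu\mathcal L}-G_S$ acts only where $N_S\ge1$ and has norm at most $(e^{\mu|S|}-1)\|G_S\|$.

For small $\kappa$ and small $\|Q\|_\mu$, the argument for (A3) now gives ${\rm Re}\,(e^{\mu\mathcal L}Ge^{-\mu\mathcal L})\ge\gamma N/2$. Therefore

$$
\|e^{\mu\mathcal L}u_X\|\le(2/\gamma)\,e^{\mu|X|}\|V_X\|.
$$

Consider the part of $u_X$ with hull $I$, and let $l=|{\rm hull}(X\cup I)|$. At a site $i\in I$, this part contributes at most $Ke^{-\delta l}e^{\mu|X|}\|V_X\|$ to $\|a\|_{\mu-\delta}$. For given $i$ and $l$ there are at most $Kl^2$ choices of $I$, and $X$ lies within distance $l$ of $i$. Summing $l^3e^{-\delta l}$ over $l$ proves (B2).

*Iteration.* Conjugate $G+V$ by $e^{iA}$. The result is $G+\Xi$ plus terms at least quadratic in $V$. Split $\Xi$ by (A5) and add its quiet part to $Q$. Let the new $V$ consist of $\Xi^\uparrow+{\rm h.c.}$ and the quadratic terms. By (A1), (A2) and (B2), there is a fixed integer $k$ such that

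$$
\|V_{\rm new}\|_{\mu-\delta}\le\tfrac14\|V\|_\mu+K\delta^{-k}\|V\|_\mu^2,\qquad
\|Q_{\rm new}-Q\|'_{\mu-\delta}\le K\delta^{-k}\|V\|_\mu ,
$$

as long as $\|Q\|_\mu'$ and $\delta^{-k}\|V\|_\mu$ are small.

Start at $\mu=\kappa/2$ and take losses $\delta_m\propto(m+1)^{-2}$ that sum to $\kappa/4$. For small $\zeta$, induction shows that the $m$th remainder has norm at most $2^{-m}\|V\|_\kappa$. The increments of $Q$ and the generators then have summable norms, which keeps $\|Q\|'_\mu$ small. Every step preserves the symmetries. The limit gives the lemma. ∎

In case (LR), apply the lemma with $Q=0$ and with $V$ the Ising term. This defines $W_0$ and $Q_0$. Since $D_0\ge N$ for large $B_*$, the vector $W_0|0\rangle$ is the ground state $|E_0\rangle$.

### 3. Averaging the drive

Write $W_0^\dagger UW_0=P\,\mathcal U_H(T)$, where $\mathcal U_H$ is generated by a piecewise constant $H(t)=O(1)$. Extend $H$ by $H(t+T)=P^\dagger H(t)P$. Then $W_0^\dagger U^nW_0=P^n\mathcal U_H(nT)$.

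The mean $\bar H$ over a time $2T$ commutes with $P$ term by term. Initially it equals $D_0$ up to a constant.

Let $V=H-\bar H$, and let $A(t)$ be the primitive of $V$ with zero mean. It is unique, so $A(t+T)=P^\dagger A(t)P$. Taking suprema over $t$, we also have $\|A\|_\mu\le2T\|V\|_\mu$. Define

$$
H'=e^{iA}He^{-iA}-\int_0^1e^{isA}Ve^{-isA}\,ds .
$$

Then $H'(t+T)=P^\dagger H'(t)P$, and

$$
P^n\mathcal U_H(nT)=e^{-iA(0)}P^n\mathcal U_{H'}(nT)e^{iA(0)} .
$$

By (A2), as long as $\|H\|_\mu\le K$ and $T/\delta$ is small,

$$
\|H'-\bar H\|_{\mu-\delta}\le KT\delta^{-1}\|V\|_\mu .
$$

Take $\delta=\kappa/4$ in the first step, which gives $H'-\bar H=O(T)$. In later steps take $\delta=K'T$, with $K'$ so large that each step halves $\|V\|$. After $\lfloor\kappa/(4K'T)\rfloor$ such steps, $V=O(e^{-c/T})$. The total change of $\bar H$ and the sum of the norms of the generators are both $O(T)$.

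Finally, apply the lemma with $Q=Q_0$ and with the $O(T)$ change of $\bar H$ as the perturbation. The resulting rotation commutes with $P$. Combining it with the factors $e^{-iA(0)}$ defines $\mathcal R$ and proves Proposition 1. ∎

## Appendix C: Derivation of Eq. (9)

Put $a=\Psi^\uparrow$ and $O=\sum_{X\ni0}\Phi_X/\#X$, where $\#X$ is the number of sites in $X$. Let $O(t)=\mathcal U(t)^\dagger O\,\mathcal U(t)$. Since $\Psi|0\rangle=a|0\rangle$ and $\langle0|a=0$, translation invariance gives

$$
|\Lambda|^{-1}\langle0|\mathcal U^\dagger\Phi\,\mathcal U\Psi|0\rangle=\langle0|O(t)a|0\rangle=\langle0|[O(t),a]|0\rangle . \tag{C1}
$$

We must compare this quantity with its value at $V=0$.

Fix $0<\beta<\min(1,\alpha-d)$ in case (LR), and $\beta=1$ in case (NN). Define $\mathcal S(O)=\sum_j(1+|j|)^\beta\nabla_j(O)$, with sites as cells. Splitting the sum in (A6) at $|j|=r\ge1$ gives, for any operator $\Delta$,

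$$
\|[\Delta,a]\|\le K\big(r^d\|\Delta\|+r^{-\beta}\mathcal S(\Delta)\big). \tag{C2}
$$

In case (NN), (A7) gives $\nabla_j(O(t))\le K\min(1,e^{Kt-c|j|})$, with or without $V$. Let $\Delta$ be the difference of the two evolved operators. Then $\mathcal S(\Delta)\le K\tau^2$, and Duhamel's formula with (A6) gives $\|\Delta\|\le K\epsilon\tau^2$. Taking $r=\tau^3$ in (C2) proves (9) with $p=6$.

In case (LR), write $D=2N+Q$, where $Q$ is quiet and $\|Q\|_\kappa\le1$. Choose

$$
r_0=e^{\tau^2},\qquad N_*=\tau^3,\qquad R=\tau^{5/\beta},\qquad \ell=\lceil R\tau^2\rceil .
$$

Take $p$ large enough that $\epsilon\tau\ell^d\le1$. The four steps below apply both with $V$ and with $V=0$.

### 1. Reduction to a finite region

By (A7) with $w_j=(1+|j|)^\beta$, we have $\mathcal S(O_s)\le Ke^{K\tau}$. This remains true if terms are removed from the Hamiltonian.

Remove all terms of $Q$ and $V$ that are not contained in the ball $|j|\le r_0$. The removed terms containing a site $j$ have total norm at most $Kr_0^{-\beta}(1+|j|)^\beta$. By Duhamel's formula and (A6), the operator $O(t)$ changes by at most $Ke^{K\tau}r_0^{-\beta}$. By (C2) with $r=r_0^{\beta/(2d)}$, the quantity (C1) changes by at most $Ke^{K\tau-c\tau^2}$.

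Removing the terms of $a$ that are disjoint from the ball costs no more, by (A6). After these removals, the sums $\sum_Xe^{\kappa|X|}\|Q_X\|$ and $\sum_Xe^{\kappa|X|}\|a_X\|$ are at most $Ke^{d\tau^2}$.

### 2. Boxes hold few excitations

We claim that, for every box $I$ with sides at most $2\ell$, every vector $\psi$ and every $t\le\tau$,

$$
\|\mathbf 1(N_I>N_*/2)\,\mathcal U(t)\psi\|\le Ke^{-cN_*}\|e^{\kappa N}\psi\| . \tag{C3}
$$

The Hamiltonian $D$ does not conserve $N$, so we follow a weighted energy instead. Fix $i_0\in I$ and put

$$
u_i=1+\frac{|i-i_0|}{\ell},\qquad f_i=u_i^{-\alpha},\qquad N_f=\sum_if_iq_i,\qquad E_f=\sum_Xf_XD_X ,
$$

where $f_X=\min_{i\in X}f_i$. These weights satisfy

$$
\sum_if_i\le K\ell^d,\qquad \sum_jF(i-j)\,|f_i-f_j|\le K\ell^{-\beta}f_i . \tag{C4}
$$

For the second bound, consider two kinds of sites $j$. If $u_j\ge u_i/2$, then $|f_i-f_j|\le Kf_i(|i-j|/\ell)^\beta$, which is summable against $F$. Otherwise $|i-j|\ge\ell u_i/2$, so $F(i-j)\le K\ell^{-\alpha}f_i$, while $|f_i-f_j|\le f_j$. These sites contribute at most $K\ell^{d-\alpha}f_i$.

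*Comparing energy and number.* For $|s|\le\kappa$, the operator $e^{sN_f}Q_Xe^{-sN_f}$ is quiet and has norm at most $e^{\kappa|X|}\|Q_X\|$. By (A3),

$$
N_f\le{\rm Re}\,(e^{sN_f}E_fe^{-sN_f})\le3N_f .
$$

Differentiating in $s$ shows that the norms of $e^{sN_f}e^{-sE_f}\psi$ and $e^{-3sN_f}e^{sE_f}\psi$ do not increase. Hence, for $0\le s\le\kappa/3$,

$$
\|e^{sN_f}\psi\|\le\|e^{sE_f}\psi\|\le\|e^{3sN_f}\psi\| . \tag{C5}
$$

*Energy flow.* Fix a small constant $\theta_0\le\kappa/6$ and let $0\le\theta\le2\theta_0$. Expand $e^{\theta E_f}De^{-\theta E_f}-D$ in nested commutators. The innermost one is

$$
[E_f,D]=\tfrac12\sum_{X,Y}(f_X-f_Y)[D_X,D_Y].
$$

Every term of the expansion is quiet. By (A2), the terms with support $S$ have total norm at most $g_S(\max_Sf-\min_Sf)$, where $\sum_{S\ni i,j}g_S\le KF(i-j)$. For any $i\in S$, the difference in parentheses is at most $\sum_{j\in S}|f_i-f_j|$. Thus (A3) and (C4) give

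$$
|\langle\chi|(e^{\theta E_f}De^{-\theta E_f}-D)|\chi\rangle|\le K\ell^{-\beta}\langle\chi|N_f|\chi\rangle .
$$

In the same expansion for $V$, every term with support $S$ carries a factor of at most $\sum_{i\in S}f_i$. Therefore $\|e^{\theta E_f}Ve^{-\theta E_f}-V\|\le K\epsilon\ell^d$.

Now take $\theta(t)=\theta_0(2-t/\tau)$ and $\chi(t)=e^{\theta(t)E_f}\mathcal U(t)\psi$. Since $E_f\ge N_f$,

$$
\frac d{dt}\|\chi\|^2\le\Big(-\frac{2\theta_0}\tau+K\ell^{-\beta}\Big)\langle\chi|N_f|\chi\rangle+K\epsilon\ell^d\|\chi\|^2 .
$$

The coefficient in parentheses is negative for large $\tau$, so $\|\chi(t)\|\le K\|\chi(0)\|$. With (C5), this gives

$$
\|e^{\theta_0N_f}\mathcal U(t)\psi\|\le K\|e^{\kappa N}\psi\| .
$$

Since $N_f\ge3^{-\alpha}N_I$, the claim (C3) follows.

### 3. Cutting off the long-range terms

Partition the torus into a grid of boxes with sides between $\ell$ and $2\ell$. If $L<\ell$, use a single box. Let $D_{\rm s}$ consist of the terms of $D$ with diameter at most $R$. Group the other terms by shape and position:

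$$
D-D_{\rm s}=\sum_I\ \sum_{X\ni0,\ {\rm diam}X>R}Q_{X,I},\qquad Q_{X,I}=\frac1{|X|}\sum_{i\in I}Q_{i+X}.
$$

Let $\Pi_{X,I}=\prod_{x\in X}\mathbf 1(N_{I+x}\le N_*)$, and replace $Q_{X,I}$ by $\bar Q_{X,I}=\Pi_{X,I}Q_{X,I}\Pi_{X,I}$. By (A3),

$$
\|\bar Q_{X,I}\|\le N_*\|Q_X\| , \tag{C6}
$$

where $Q_X$ on the right is the original invariant term. Without the cutoff, the factor $N_*$ would be the volume of a box.

To estimate the error, consider one term $Q_{i+X}$ and write $\Pi=\Pi_{X,I}$. If $|X|\le N_*/2$, then $Q_{i+X}-\Pi Q_{i+X}\Pi$ annihilates every vector with $N_{I+x}\le N_*/2$ for all $x\in X$. By (C3), its action on $\mathcal U(t)\psi$ has norm at most

$$
Ke^{\kappa|X|}\|Q_{i+X}\|\,e^{-cN_*}\|e^{\kappa N}\psi\| .
$$

If $|X|>N_*/2$, this bound holds trivially. By Duhamel's formula, the propagator $\bar{\mathcal U}$ with the cutoff therefore satisfies

$$
\|(\mathcal U(t)-\bar{\mathcal U}(t))\psi\|\le K\tau e^{d\tau^2-c\tau^3}\|e^{\kappa N}\psi\| .
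$$

Apply this to $|0\rangle$ and to $a|0\rangle$, for which $\|e^{\kappa N}a|0\rangle\|\le Ke^{d\tau^2}$. The cutoff changes (C1) by at most $Ke^{-c\tau^3}$.

### 4. Propagation after the cutoff

Regard $\sum\bar Q_{X,I}+V$ as a sum of terms $G_S$ supported on sets $S$ of boxes, with distances measured in boxes.

The term $\bar Q_{X,I}$ meets at most $K|X|$ boxes, and $1+{\rm diam}\,S\le K\,{\rm diam}(X)/R$. For fixed $X$, each box meets at most $K|X|$ such terms. The norm (7) bounds $\sum_{X\ni0}\|Q_X\|\,|X|^3({\rm diam}X)^\beta$. Hence (C6) gives

$$
\max_I\sum_{S\ni I}\|G_S\|\,|S|^2(1+{\rm diam}\,S)^\beta\le K(N_*R^{-\beta}+\epsilon\ell^d)\le K/\tau . \tag{C7}
$$

Pass to the interaction picture of $D_{\rm s}$. Apply (A7) to $e^{isD_{\rm s}}G_Se^{-isD_{\rm s}}$, with sites as cells and $w_j=e^{{\rm dist}(j,S)/R}$, where this distance is measured in sites. Here $\lambda\le K$. For $m\ge1$, the sum of $\nabla_j$ over sites more than $m$ boxes from $S$ is at most

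$$
K\ell^d|S|\,\|G_S\|\,e^{K\tau-m\tau^2}\le|S|\,\|G_S\|\,e^{-m}.
$$

By (A6), the evolved term is therefore a sum over $m\ge1$ of operators supported within $m$ boxes of $S$, with norms at most $K|S|\,\|G_S\|e^{-m}$.

Now use (A7) with boxes as cells and $w_I=(1+{\rm dist}(I,I_0))^\beta$, where $I_0$ contains the origin. Enlarging the supports costs only powers of $m$. So (C7) gives $\lambda\le K/\tau$ for the interaction-picture Hamiltonian. The same decomposition, applied to the terms of $O$, gives $\sum_Iw_I\nabla_I(e^{itD_{\rm s}}Oe^{-itD_{\rm s}})\le K$. Returning from boxes to sites, we conclude that

$$
\mathcal S\big(\bar{\mathcal U}(t)^\dagger O\,\bar{\mathcal U}(t)\big)\le K\ell^{d+\beta}\qquad(0\le t\le\tau). \tag{C8}
$$

Finally, let $\Delta$ be the difference between these evolved operators with and without $V$. By (C8), $\mathcal S(\Delta)\le K\ell^{d+\beta}$. By Duhamel's formula, (A6) and (C8), $\|\Delta\|\le K\epsilon\tau\ell^{d+\beta}$. Choose $r^\beta=\tau\ell^{d+\beta}$ in (C2). Then

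$$
\|[\Delta,a]\|\le K\epsilon\tau r^d\ell^{d+\beta}+K/\tau .
$$

Both $r$ and $\ell$ are bounded by powers of $\tau$, so the first term is at most $K/\tau$ for large $p$. This proves Proposition 2. ∎

## Appendix D: Overlap with the magnon in case (NN)

By (B1), $|E_1\rangle=W_0|\boldsymbol\pi\rangle$ is the lowest state of odd $N$. We show that

$$
z:=|\langle\phi_0|\xi_0\rangle|^2=L^{-1}|\langle E_1|M|E_0\rangle|^2\ge1 .
$$

Rotate every second spin by $\pi$ about the $y$ axis. The chain becomes ferromagnetic and $M$ becomes uniform. In the basis $|Y\rangle$, the Hamiltonian then has nonpositive off-diagonal entries and is irreducible in each parity sector. The entries of $M$ are nonnegative. The Perron–Frobenius theorem gives $z>0$.

Let

$$
g(s)=L^{-1}\langle E_0|Me^{-s(H^{(0)}-E_0)}M|E_0\rangle .
$$

By the Trotter formula, $g(s)$ is a limit of sums $\sum_j\langle\sigma_{0,0}\sigma_{j,s}\rangle$ in classical nearest-neighbor Ising ferromagnets. These have zero field and free boundaries in the time direction.

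Simon's inequality [21] states that, in such a ferromagnet,

$$
\langle\sigma_x\sigma_y\rangle\le\sum_{u\in S}\langle\sigma_x\sigma_u\rangle\langle\sigma_u\sigma_y\rangle
$$

whenever $S$ separates $x$ from $y$. Taking $S$ to be a time slice gives $g(s+s')\le g(s)g(s')$. Thus

$$
g(s)\ge g(ms)^{1/m}\ge z^{1/m}e^{-s\Omega_0}
$$

for every integer $m\ge1$, and so $e^{s\Omega_0}g(s)\ge1$. The left side tends to $z$ as $s\to\infty$. ∎

## Appendix E: Decay of the undressed signal

Under the assumptions of Theorem 3, $U_0=P^{-1}U$ commutes with $P$ and is a free-fermion evolution in each parity sector. Appendix D gives $\langle M^2\rangle\ge L$. Hence $|C(nT)|\le\sum_j|g_j|$, where

$$
g_j=\langle\chi_1|\chi_2\rangle,\qquad
|\chi_1\rangle=\sigma_j^xU_0^n|E_0\rangle,\qquad
|\chi_2\rangle=U_0^n\sigma_0^x|E_0\rangle .
$$

By Appendix B.1, $|E_0\rangle$ has exponentially decaying correlations. Together with $\langle\sigma_0^x\rangle=0$, (A6) and (A7), this gives $|g_j|\le Ke^{Kt-c|j|}$ uniformly in $L$. The sites with $|j|>K'(1+t)$ therefore contribute at most $Ke^{-t}$, for a large constant $K'$. It suffices to prove that

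$$
\limsup_{L\to\infty}|g_j|\le Ke^{-cT^2t}\quad\text{for every }j. \tag{E1}
$$

Each $\sigma_j^x$ is a product of Majorana operators, so $\chi_1$ and $\chi_2$ are pure Gaussian states. Their covariance matrices $\Gamma^{(1)}$ and $\Gamma^{(2)}$ are real, antisymmetric and orthogonal. The overlap of two such states satisfies [22]

$$
|g_j|^2=\big|{\rm Pf}\,[(\Gamma^{(1)}+\Gamma^{(2)})/2]\big| .
$$

Put $\Delta=(\Gamma^{(1)}-\Gamma^{(2)})/2$, and let $\|\cdot\|_{\rm HS}$ be the Hilbert–Schmidt norm. Orthogonality gives

$$
|g_j|^8=\det(1-\Delta^{\mathsf T}\Delta)\le e^{-\|\Delta\|_{\rm HS}^2}. \tag{E2}
$$

Start the Jordan–Wigner string opposite the origin. On the infinite chain, let $\mathsf R$ be the orthogonal one-period map, $\Gamma_0$ the ground-state covariance, and $\Gamma_n=\mathsf R^n\Gamma_0\mathsf R^{-n}$. Conjugation by $\sigma_j^x$ acts as a diagonal sign matrix $\Sigma_j$, with opposite signs on the two sides of a cut at $j$.

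The kernels on the ring are periodizations or antiperiodizations of exponentially decaying kernels. So $\Gamma^{(1)}$ and $\Gamma^{(2)}$ converge entrywise to $\Sigma_j\Gamma_n\Sigma_j$ and $\mathsf R^n\Sigma_0\Gamma_0\Sigma_0\mathsf R^{-n}$. Fatou's lemma and the triangle inequality give

$$
\liminf_{L\to\infty}2\|\Delta\|_{\rm HS}\ge\|\Sigma_j\Gamma_n\Sigma_j-\Gamma_n\|_{\rm HS}-\|\Sigma_0\Gamma_0\Sigma_0-\Gamma_0\|_{\rm HS}.
$$

The last norm is at most $K$.

The Fourier symbol of $\Gamma_n$ is a $2\times2$ matrix described by a unit Bloch vector $\mathbf m_n(k)$. A cut between sites is crossed by $|r|$ pairs of sites with separation $r$. Moving the cut by one Majorana operator changes the norm by at most $K$. Therefore

$$
\liminf_{L\to\infty}\|\Delta\|_{\rm HS}\ge c\Big(\sum_r|r|\,|\hat{\mathbf m}_n(r)|^2\Big)^{1/2}-K , \tag{E3}
$$

where hats denote Fourier coefficients.

In a suitable basis, $\mathbf m_0=-\mathbf h/|\mathbf h|$ with $\mathbf h=2(0,J_0\sin k,1+J_0\cos k)$. One period acts as $e^{-iT\mathbf h_T\cdot\boldsymbol\sigma}$. The Baker–Campbell–Hausdorff formula for these $2\times2$ matrices gives

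$$
\mathbf h_T=\mathbf h+T\,(0,0,2b_y)\times\mathbf h+O(T^2),
$$

with the error bound also valid for the first two derivatives in $k$.

The component of $\mathbf m_n$ along $\mathbf h_T$ is smooth and independent of $n$, so it only affects the constant $K$ in (E3). The perpendicular component is

$$
\mathbf x_n=\mathbf x\cos(2t|\mathbf h_T|)+\mathbf y\sin(2t|\mathbf h_T|).
$$

The vectors $\mathbf x$ and $\mathbf y$ are orthogonal, and they and their first two derivatives are $O(T)$. Their common length is $4T|b_yJ_0\sin k|/|\mathbf h|+O(T^2)$. Since $\partial_k|\mathbf h|\neq0$ for $0<k<\pi$, we obtain for $t\ge K$

$$
\|\partial_k\mathbf x_n\|_2\ge cTt,\qquad \|\partial_k^2\mathbf x_n\|_2\le KTt^2 ,
$$

where the norms are those of $L^2(dk/2\pi)$. Parseval's identity and Hölder's inequality then give

$$
\sum_r|r|\,|\hat{\mathbf x}_n(r)|^2\ge\frac{\|\partial_k\mathbf x_n\|_2^3}{\|\partial_k^2\mathbf x_n\|_2}\ge cT^2t .
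$$

With (E2) and (E3), this proves (E1) for $t\ge K$. For $t\le K$, (E1) follows from $|g_j|\le1$. This proves Theorem 3. ∎
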